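\documentclass{ws-procs975x65}

\begin{document}

\title{On the Test Limit of a Reference Dust in Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\abstracts{We study whether a dust reference frame can become a test system in
canonical quantum gravity. We use a spatial lattice, with no symmetry reduction
and no perturbative expansion. An exact operator form of the Raychaudhuri
equation shows that, for $\Lambda\leq0$ and finite mean square extrinsic
curvature, the root mean square dust mass in a cell of size $\ell$ is at least
$\hbar/c\ell$. The mass fluctuation of a finite region diverges in the continuum
limit. The obstruction is not a spectral gap: for $\Lambda\geq0$ the spectrum of
the super-Hamiltonian is the whole real line.}

In canonical quantum gravity \cite{DeWitt}, a dust filling space supplies the
clock which the vacuum theory lacks \cite{KT,BK,HP}. The super-Hamiltonian then
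measures the mass of the dust. Classically this mass is fixed by the Cauchy data
and can be made negligible. Mercuri and Montani \cite{MM} argued that such a
test limit is lost on quantization, because the mass must be read from the
spectrum of the super-Hamiltonian. They did not determine that spectrum, and the
argument is inconclusive if it reaches zero. We are thus left with a question:
\emph{does quantum theory set a lower limit on the mass of a reference dust, and
how large is it?}

The spectral problem has since been studied for isotropic universes, where it
requires a boundary condition at zero volume \cite{AK,Maeda}. It has also been
studied for inhomogeneous models whose points or shells evolve independently
\cite{BM,KS,CS}. Other works relate the mass or energy spread of a clock to a
prescribed accuracy \cite{SW,MC,Yokokura}. Quantum versions of the Raychaudhuri
equation have been considered for a quantized congruence \cite{GDB} and for
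linearized gravitons \cite{BPSS}, and a state-independent divergence of null
focusing has been shown in the linearized theory \cite{Mogni}. We know of no
earlier lower bound on the dust mass for the nonlinear field with spatial
gradients retained.

Here we keep the six metric components in every cell of a lattice, together with
their coupling through the 3-curvature (for lattice geometrodynamics see
\cite{HW,LS}). We bound the mass of each cell, Eq.~(\ref{main}), and the mass
fluctuation of an extended region, Eq.~(\ref{region}), with no assumption on the
accuracy of the clock. We then show that the first bound is sharp and that, for
$\Lambda\geq0$, the spectrum has no gap. The method is that of multipliers, or
positive commutators \cite{Morawetz,Mourre}. Our multiplier is the expansion of
the dust, which is York's time variable \cite{York}.

We begin with the classical system, in units $\hbar=c=8\pi G=1$. Write the
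3-metric of the comoving synchronous frame as $h_{ij}=a^{2}\bar h_{ij}$, with
$\det\bar h=1$ and $V=a^{3}$. The matrix $\bar h$ belongs to the space
$X=SL(3,\mathbb{R})/SO(3)$, which we endow with the metric
$\frac14\mathrm{tr}(\bar h^{-1}d\bar h)^{2}$. Let $\theta$ be the expansion and
$\sigma^{2}=\sigma_{ij}\sigma^{ij}$ the squared shear. The momenta $p$ and $\pi$
conjugate to $V$ and $\bar h$ satisfy $p=-2\theta/3$ and
$|\pi|^{2}=V^{2}\sigma^{2}$. The Hamiltonian constraint and the Raychaudhuri
equation \cite{Ray} read
\begin{equation}
\varepsilon V=\frac34Vp^{2}-\frac{|\pi|^{2}}{2V}+\frac12VR-\Lambda V,
\qquad
-\dot\theta=\frac{\theta^{2}}3+\sigma^{2}+\frac{\varepsilon}2-\Lambda .
\label{classical}
\end{equation}
Here $\varepsilon$ is the dust density and $R$ the scalar 3-curvature. The
eigenvalue $\omega$ of \cite{MM} corresponds to $-2\varepsilon V$. On a closed
hypersurface,
\begin{equation}
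\int\sqrt h\,R\,d^{3}x=\int\Big(a\bar R+\frac2a\,\bar h^{ij}\partial_{i}a\,
\partial_{j}a\Big)d^{3}x. \label{curv}
\end{equation}
Under $a\to(1+tN)a$, the first and second derivatives of (\ref{curv}) at $t=0$
are $\int\sqrt h\,NR$ and $4\int\sqrt h\,h^{ij}\partial_{i}N\partial_{j}N$.

Now divide the dust into a finite set $\Gamma$ of cells, each of unit coordinate
volume. The configuration space is $Q=(\mathbb{R}_{+}\times X)^{\Gamma}$, and
$V_{x}=a_{x}^{3}$ is the proper volume of the cell $x$. We replace (\ref{curv})
by a smooth real function $U$ on $Q$, homogeneous of degree one in the variables
$a_{x}$, and set
\begin{equation}
U_{x}=a_{x}\frac{\partial U}{\partial a_{x}},\qquad
L_{xy}=\frac{a_{x}a_{y}}{4V_{x}}\,
\frac{\partial^{2}U}{\partial a_{x}\partial a_{y}},\qquad
\kappa_{x}=L_{xx}.
\end{equation}
By the variations just computed, $U_{x}$ represents the integral of $\sqrt h\,R$
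over the cell, and $L$ represents minus the spatial Laplacian. Differentiation
and Euler's theorem give
\begin{equation}
\frac{\partial U_{y}}{\partial V_{x}}=\frac{U_{x}}{3V_{x}}\,\delta_{xy}
+\frac43L_{xy},\qquad\sum_{y}L_{xy}=0. \label{weyl}
\end{equation}
Our only other requirement on $U$ is $\kappa_{x}\geq0$, which reflects the
positivity of the second variation.

For an explicit choice, take a periodic cubic lattice with at least three cells
per side, and
\begin{equation}
U=\sum_{y}\Big[a_{y}\bar R_{y}+\frac2{a_{y}}\bar h_{y}^{ij}(\delta_{i}a)_{y}
(\delta_{j}a)_{y}+4a_{y}\sum_{i}\bar h_{y}^{ii}\,
w\Big(\frac{a_{y+e_{i}}+a_{y-e_{i}}}{2a_{y}}\Big)\Big]. \label{scheme}
\end{equation}
Here $(\delta_{i}a)_{y}=(a_{y+e_{i}}-a_{y-e_{i}})/2$, the curvature $\bar R_{y}$
of $\bar h$ is computed with central differences, and $w(r)=r-1-\ln r$. On
smooth metrics the last term is of relative order two in the mesh. Its role is
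to remove the spurious zero modes of central differences, so that at the flat
configuration $h_{y}=\mathbf{1}$ the matrix $-L$ is the usual seven-point
Laplacian. Every term of (\ref{scheme}) is convex in $a_{x}$. Moreover
$\partial_{a}^{2}[a\,w(b/a)]=1/a$ for any $b>0$, so the last term with $y=x$
alone yields
\begin{equation}
\kappa_{x}\geq a_{x}^{-2}\,\mathrm{tr}\,\bar h_{x}^{-1}\geq3V_{x}^{-2/3}
\quad\mbox{on all of }Q. \label{kappa}
\end{equation}
The lattice does not spoil the classical test limit: at a constant metric with
$\pi=0$ and $3p^{2}=4\Lambda\geq0$, all cell masses vanish, whatever the cell
size.

We quantize on $\mathcal{H}=L^{2}(Q,\prod_{x}dV_{x}\,d\bar h_{x})$, where
$d\bar h$ is the Riemannian measure of $X$. Let
$\partial_{x}=\partial/\partial V_{x}$, and let $\nabla_{x}$ be the gradient
with respect to $\bar h_{x}$. The dust mass in the cell $x$ becomes
\begin{equation}
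\widehat M_{x}=T_{x}+\frac12U_{x}-\Lambda V_{x},\qquad
T_{x}=-\frac34\,\partial_{x}V_{x}\partial_{x}
+\frac{\nabla_{x}^{2}+\xi}{2V_{x}}. \label{mass}
\end{equation}
This operator is real and symmetric on $C_{c}^{\infty}(Q)$, so it has
self-adjoint extensions. The constant $\xi$ describes the factor ordering, and
we assume $\xi\leq2$ throughout. This range contains the orderings
$\hat pV\hat p$ ($\xi=0$) and $V^{1/2}\hat p^{2}V^{1/2}$ ($\xi=3/8$). It also
contains the Laplace--Beltrami ordering of the DeWitt metric, whose volume part
is $-\frac34V^{-2}\partial V^{3}\partial$ with measure $V^{2}dV$. Multiplying
the wave function by $V$ brings it to the form (\ref{mass}) with $\xi=3/2$.

The value $2$ comes from the well-known spectral gap of $X$. Write
$\bar h=\nu^{T}e^{2\beta}\nu$, with $\beta$ diagonal and traceless and $\nu$
upper unitriangular. The metric of $X$ becomes
$\sum_{i}d\beta_{i}^{2}+\frac12\sum_{i<j}e^{2(\beta_{i}-\beta_{j})}
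(d\nu\,\nu^{-1})_{ij}^{2}$. Its volume density is proportional to
$e^{2\sqrt2z}$, where $z=(\beta_{1}-\beta_{3})/\sqrt2$ is one of two Cartesian
coordinates in the $\beta$ plane. For compactly supported $f$,
\[
\int\big(|\partial_{z}f|^{2}-2|f|^{2}\big)e^{2\sqrt2z}dz
=\int\big|\partial_{z}(e^{\sqrt2z}f)\big|^{2}dz\geq0 .
\]
Hence $\|\nabla f\|^{2}\geq2\|f\|^{2}$, and this extends to $H^{1}(X)$ because
$X$ is complete. Since $\widehat\sigma_{x}^{2}=-\nabla_{x}^{2}/V_{x}^{2}$, we
obtain
\begin{equation}
\widehat\sigma_{x}^{2}\geq2V_{x}^{-2},\qquad
\Sigma_{x}\equiv\widehat\sigma_{x}^{2}-\xi V_{x}^{-2}\geq0. \label{gap}
\end{equation}

A classical dust ceases to be a reference frame at a caustic, where the
extrinsic curvature $K_{ij}K^{ij}=\theta^{2}/3+\sigma^{2}$ diverges. Accordingly
we call $\psi\in\mathcal{H}$ \emph{regular at $x$} if the distributions
$\widehat M_{x}\psi$, $\partial_{x}\psi$ and $V_{x}^{-1}\nabla_{x}\psi$ are
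square integrable. This says that the mass and the extrinsic curvature of the
cell have finite mean squares. We call $\psi$ \emph{regular} if it is so at
every cell. The definition involves no choice of self-adjoint extension.

Such states can be approximated by functions in $C_{c}^{\infty}(Q)$, with
convergence in norm of $\psi$, $\widehat M_{x}\psi$, $\partial_{x}\psi$,
$V_{x}^{-1}\nabla_{x}\psi$ and $V_{x}^{-1}\psi$ at all the cells where $\psi$ is
regular. To see this, note first that $V_{x}^{-1}\psi\in\mathcal{H}$ by
(\ref{gap}). Take $\eta\in C_{c}^{\infty}(\mathbb{R})$ equal to one near zero,
and form the compactly supported cutoffs
\[
\zeta_{k}=\prod_{y}\eta(k^{-1}\ln V_{y})\,
\eta(k^{-1}\ln\mathrm{tr}\,\bar h_{y}).
\]
Along a unit speed geodesic of $X$ one has
$\mathrm{tr}\,\bar h=\sum_{i}c_{i}e^{2tb_{i}}$, with $c_{i}>0$ and
$|b_{i}|\leq1$. Thus $\ln\mathrm{tr}\,\bar h$ has bounded gradient and Hessian.
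It follows that $V_{x}\partial_{x}\zeta_{k}$,
$(V_{x}\partial_{x})^{2}\zeta_{k}$, $\nabla_{x}\zeta_{k}$ and
$\nabla_{x}^{2}\zeta_{k}$ are uniformly $O(1/k)$, and so
\[
\big|[\widehat M_{x},\zeta_{k}]\psi\big|\leq\frac Ck\Big(|\partial_{x}\psi|
+\frac{|\nabla_{x}\psi|+|\psi|}{V_{x}}\Big).
\]
Therefore $\zeta_{k}\psi\to\psi$ in the required sense. We then apply a
mollifier $J_{\delta}$ in the global coordinates $(\ln V,\beta,\nu)$.
Friedrichs' lemma \cite{Friedrichs} states that $[P,J_{\delta}]u\to0$ in $L^{2}$
when $P$ is a smooth first order operator and $u\in L^{2}$ has compact support.
We use it with $u$ equal to $\zeta_{k}\psi$ and to its first derivatives in the
variables of the cell $x$. Since $\widehat M_{x}$ differentiates in no other
variables, this completes the approximation.

We can now derive the quantum Raychaudhuri equation. Fix a cell $x$, write
$V=V_{x}$ and $\psi'=\partial_{x}\psi$, and let
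$\langle B\rangle=(\psi,B\psi)$. The density operator is
$\widehat\varepsilon_{x}=\frac12(\widehat M_{x}V^{-1}+V^{-1}\widehat M_{x})$.
For $\psi\in C_{c}^{\infty}(Q)$, integration by parts gives
\[
2\,\mathrm{Re}\big((V\psi')',\psi'\big)=\|\psi'\|^{2},\qquad
-\mathrm{Re}\big((V\psi')',\psi/V\big)=\|\psi'\|^{2}
-\tfrac12\langle V^{-2}\rangle .
\]
The remaining terms $B$ of (\ref{mass}) contain no derivative in $V$ and satisfy
$-2\,\mathrm{Re}(B\psi,\psi')=\langle\partial B/\partial V\rangle$. Using
(\ref{weyl}) we find
\begin{align*}
-2\,\mathrm{Re}(\widehat M_{y}\psi,\psi')&=\delta_{xy}\Big[\frac34\|\psi'\|^{2}
+\Big\langle\frac{\Sigma_{x}}2+\frac{U_{x}}{6V}-\Lambda\Big\rangle\Big]
+\frac23\langle L_{xy}\rangle,\\
\langle\widehat\varepsilon_{x}\rangle&=\frac34\|\psi'\|^{2}
+\Big\langle-\frac3{8V^{2}}-\frac{\Sigma_{x}}2+\frac{U_{x}}{2V}
-\Lambda\Big\rangle .
\end{align*}
The curvature $U_{x}$ has no definite sign, but it can be eliminated between
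these two relations:
\begin{equation}
-2\,\mathrm{Re}(\widehat M_{y}\psi,\psi')=\delta_{xy}\Big[\frac12\|\psi'\|^{2}
+\frac23\Big\langle\Sigma_{x}+\frac{\widehat\varepsilon_{x}}2-\Lambda
+\frac3{16V^{2}}\Big\rangle\Big]+\frac23\langle L_{xy}\rangle . \label{ray}
\end{equation}
Summed over $y$, this is the counterpart of the second equation in
(\ref{classical}).

Take first $y=x$. For real $\mu$, put $A=\widehat M_{x}-\mu$ and
$D=\partial_{x}+1/(6V)$. The term $1/(6V)$ is chosen to cancel the density in
(\ref{ray}). Since $\mathrm{Re}(\psi,\psi')=0$ and
$\|D\psi\|^{2}=\|\psi'\|^{2}+\frac7{36}\langle V^{-2}\rangle$, we get
\begin{equation}
\begin{gathered}
-2\,\mathrm{Re}(A\psi,D\psi)=\frac12\|D\psi\|^{2}+\frac23\langle W\rangle,\\
W=\Sigma_{x}+\kappa_{x}+\frac{\mu}{2V}-\Lambda+\frac1{24V^{2}} .
\end{gathered}
\label{mult}
\end{equation}
Completing the square leads to the exact identity
\begin{equation}
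\|(\widehat M_{x}-\mu)\psi\|^{2}
=\big\|(\widehat M_{x}-\mu+\tfrac12D)\psi\big\|^{2}+\frac13\langle W\rangle .
\label{identity}
\end{equation}
It extends to all states regular at $x$. Indeed, every term except
$\langle\kappa_{x}\rangle$ converges along an approximating sequence $\psi_{k}$.
Applying (\ref{identity}) to $\psi_{k}-\psi_{l}$ shows that
$\sqrt{\kappa_{x}}\,\psi_{k}$ converges too. We now drop the non-negative terms
other than $\kappa_{x}$, and then use (\ref{kappa}) and Jensen's inequality.
This gives our main result.

\emph{For every normalized state regular at $x$ and every $\mu\geq0$,}
\begin{equation}
\|(\widehat M_{x}-\mu)\psi\|^{2}\;\geq\;
\frac{\langle\kappa_{x}\rangle-\Lambda}3\;\geq\;
\frac1{\ell_{x}^{2}}-\frac{\Lambda}3,
\qquad\ell_{x}=\langle V_{x}\rangle^{1/3}. \label{main}
\end{equation}
\emph{The first inequality holds for any of our functions $U$, and the second
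for the choice (\ref{scheme}).}

For $\mu=0$ and $\Lambda\leq0$, in ordinary units, the root mean square mass of
the cell is at least $\hbar/c\ell_{x}$. Newton's constant drops out, so the
limit applies far from the Planck scale as well. If the mean mass is
non-negative, as it must be for a real dust, we may take
$\mu=\langle\widehat M_{x}\rangle$, and the same bound holds for the standard
deviation. For $\Lambda>0$ the bound is positive for all cells smaller than the
de Sitter radius $\sqrt{3/\Lambda}$.

The fluctuations of different cells might be expected to cancel over a larger
region $\Omega\subset\Gamma$. Let $\widehat M_{\Omega}$ and $V_{\Omega}$ be its
total mass and volume. Call $x\in\Omega$ interior if $L_{xy}\equiv0$ for all
$y\notin\Omega$. For (\ref{scheme}) it suffices that $\Omega$ contain the cells
within two steps of $x$. We sum (\ref{ray}) over $y\in\Omega$, and the Laplacian
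drops out by (\ref{weyl}). Completing the square with
$A=\widehat M_{\Omega}-\mu$, we obtain
\[
\|A\psi\|^{2}=\big\|(A+\tfrac12\partial_{x})\psi\big\|^{2}
+\frac13\Big\langle\Sigma_{x}+\frac{\widehat\varepsilon_{x}}2-\Lambda
+\frac3{16V_{x}^{2}}\Big\rangle ,
\]
which again extends to regular states. We choose
$\mu=\langle\widehat M_{\Omega}\rangle$, average over the interior cells and use
Jensen's inequality.

\emph{If $\Omega$ has $n\geq1$ interior cells, and $\bar\varepsilon$ is the
average of $\langle\widehat\varepsilon_{x}\rangle$ over them, then every
normalized regular state satisfies}
\begin{equation}
\mathrm{Var}\,\widehat M_{\Omega}\;\geq\;
\frac{n^{2}}{16\langle V_{\Omega}\rangle^{2}}+\frac{\bar\varepsilon}6
-\frac{\Lambda}3 . \label{region}
\end{equation}

The constants are independent of $U$. Now refine the lattice, so that
$n\to\infty$, while keeping $\langle V_{\Omega}\rangle$ and $\Lambda$ bounded
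above and $\bar\varepsilon$ bounded below. The standard deviation of the mass in
$\Omega$ then diverges at least linearly in $n$, however the regular states are
chosen. Coarse graining therefore does not restore the test limit.

To judge the accuracy of (\ref{main}), and to find the spectrum, we use the
unitary dilations
$(Z_{\lambda}f)(V,\bar h)=\lambda^{-3|\Gamma|/2}f(V/\lambda^{3},\bar h)$. They
enlarge all lengths by $\lambda$ and give
\begin{equation}
Z_{\lambda}^{-1}\widehat M_{x}Z_{\lambda}=\lambda^{-3}T_{x}
+\frac{\lambda}2U_{x}-\lambda^{3}\Lambda V_{x},\qquad
Z_{\lambda}^{-1}\kappa_{x}Z_{\lambda}=\lambda^{-2}\kappa_{x}. \label{scale}
\end{equation}
Take $\Lambda=0$ and $U$ as in (\ref{scheme}). The first operator in
(\ref{scale}) is $\lambda P$, where $P=\tau^{2}T_{x}+\frac12U_{x}$ is a
semiclassical operator with parameter $\tau=\lambda^{-2}$. Its principal symbol
is the classical mass $m$ of the cell, and its subprincipal symbol vanishes.

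Consider the Hamiltonian orbit of $m$ which starts from $h_{y}=\mathbf{1}$ with
zero momenta. The metrics of the other cells stay fixed, because $m$ does not
contain their momenta. Also $\bar h_{x}=\mathbf{1}$ is preserved: the force on
it is a traceless symmetric tensor invariant under the cubic group, and so it is
zero. For $a=a_{x}$ we have $U_{x}=aF(a)$ and $\kappa_{x}=F'(a)/(4a)$, with
\[
F(a)=12\ln a+6(a-1)+12\,\frac{a-1}{a+1}.
\]
Since $m=3a\dot a^{2}+\frac12aF=0$, the motion obeys $6\dot a^{2}=-F$ and
$\ddot a=-\kappa_{x}a/3$. Thus $a(t)$ is even and strictly concave, and it
vanishes at finite times $\pm t_{0}$. As $F$ diverges only logarithmically,
$a\in H_{0}^{1}(-t_{0},t_{0})$ and $a\dot a\to0$ at the ends. An integration by
parts gives
\begin{equation}
\int_{-t_{0}}^{t_{0}}\dot a^{2}\,dt
=\frac13\int_{-t_{0}}^{t_{0}}\kappa_{x}a^{2}\,dt . \label{sturm}
\end{equation}

The orbit does not meet itself, since $\dot a$ decreases strictly. Each compact
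arc of it therefore lies in a contractible embedded Lagrangian manifold
$\mathcal{N}\subset\{m=0\}$, swept out by a small transverse isotropic disc with
coordinates $u$. The density $dt\,du$ is invariant under the flow. We use the
following standard property of Maslov's canonical operator \cite{MF,Duis}. For
each $\varphi\in C_{c}^{\infty}(\mathcal{N})$ there are functions
$\psi_{\tau}\in C_{c}^{\infty}(Q)$, supported in a fixed compact set, such that
\[
(\psi_{\tau},g\psi_{\tau})\to\int g|\varphi|^{2}dt\,du,\qquad
\tau^{-2}\|P\psi_{\tau}\|^{2}\to\int|\partial_{t}\varphi|^{2}dt\,du
\]
as $\tau\to0$, for every smooth function $g$ on $Q$. Choose
$\varphi=f(t)f_{1}(u)$, with $f\in C_{c}^{\infty}(-t_{0},t_{0})$ real. Let first
$\tau\to0$, and then let $f_{1}$ concentrate on the orbit. By (\ref{scale}), the
ratio $\|\widehat M_{x}\psi\|^{2}/\langle\kappa_{x}\rangle$ in the states
$\psi=Z_{\lambda}\psi_{\tau}$ tends to
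$\int\dot f^{2}dt/\int\kappa_{x}f^{2}dt$. Finally let $f\to a$ in $H_{0}^{1}$.
By Fatou's lemma and (\ref{sturm}), the upper limit of this ratio is at most
$1/3$. For fixed $\varphi$, moreover, $\|\widehat M_{x}\psi\|=O(1/\lambda)$
while $\ell_{x}$ is of order $\lambda$. We have thus shown that \emph{the factor
$1/3$ multiplying $\langle\kappa_{x}\rangle$ in (\ref{main}) cannot be
increased, and the power of $\ell_{x}$ is optimal for large cells.}

We turn to the eigenvalue problem of \cite{MM}, again for general $U$. The
operators $\widehat M_{x}$ need not commute, so we use their joint approximate
spectrum. A real profile $(\mu_{x})$ belongs to it if some sequence of
normalized regular states has $\|(\widehat M_{x}-\mu_{x})\psi\|\to0$ for all $x$
at once.

For $\Lambda=0$, suppose that all $U_{x}$ vanish at some configuration, as they
do at the flat one for (\ref{scheme}). Take coordinates $q=(q_{x})$ centred
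there. The principal symbol of $T_{x}$ at $q=0$ is an indefinite quadratic form,
so it takes the value $\mu_{x}$ on some covector $b_{x}$. Fix a smooth $f\neq0$
of compact support and put
\[
f_{\lambda}(q)=\exp\Big(i\lambda^{3/2}\sum_{x}b_{x}\cdot q_{x}\Big)
f(\lambda^{5/4}q).
\]
We apply (\ref{scale}) to $f_{\lambda}$ and measure each term relative to
$\|f_{\lambda}\|$. Two derivatives on the phase give
$\mu_{x}+O(\lambda^{-5/4})$. One derivative on the phase and one on $f$ give
$O(\lambda^{-1/4})$, and the other terms of $\lambda^{-3}T_{x}$ give
$O(\lambda^{-1/2})$. On the support, $\lambda U_{x}=O(\lambda^{-1/4})$. Hence
$\|(\widehat M_{x}-\mu_{x})Z_{\lambda}f_{\lambda}\|
=O(\lambda^{-1/4})\|f_{\lambda}\|$ for every $x$.

For $\Lambda=3\alpha^{2}>0$ we borrow the first two terms of the Hamilton--Jacobi
gradient expansion \cite{SS}, and set $S=-2\alpha\sum_{y}V_{y}+U/(2\alpha)$. Then
\[
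V_{x}\partial_{x}S=-2\alpha V_{x}+\frac{U_{x}}{6\alpha},\qquad
\frac34V_{x}(\partial_{x}S)^{2}+\frac12U_{x}-\Lambda V_{x}
=\frac{U_{x}^{2}}{48\alpha^{2}V_{x}} .
\]
It follows that
\[
e^{-iS}\widehat M_{x}e^{iS}=3i\alpha\big(V_{x}\partial_{x}+\tfrac12\big)+B_{x},
\]
where $B_{x}$ is a sum of smooth differential operators which are homogeneous of
degrees $-1$, $-2$ and $-3$ under the dilations. Thus
$\|B_{x}Z_{\lambda}f\|=O(1/\lambda)$ for each $f\in C_{c}^{\infty}(Q)$. Choose
\[
f=g(\bar h)\prod_{x}V_{x}^{-1/2-i\mu_{x}/(3\alpha)}\,\eta(k^{-1}\ln V_{x}),
\qquad0\neq g\in C_{c}^{\infty}(X^{\Gamma}).
\]
As $\lambda\to\infty$, the ratio
$\|(\widehat M_{x}-\mu_{x})e^{iS}Z_{\lambda}f\|/\|f\|$ tends to a quantity of
order $1/k$, and $k$ is arbitrary. The case $\Lambda<0$ is covered by the first
inequality in (\ref{main}). We arrive at the following alternative.

\emph{For $\Lambda>0$, and for $\Lambda=0$ when all $U_{x}$ vanish at some
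configuration, the joint approximate spectrum is the whole of
$\mathbb{R}^{\Gamma}$. In particular, every self-adjoint extension of
$\widehat M_{x}$, or of the total mass, has spectrum $\mathbb{R}$. For
$\Lambda<0$ the joint approximate spectrum contains no profile with a
non-negative entry, and $\|\widehat M_{x}\psi\|\geq\sqrt{-\Lambda/3}\,\|\psi\|$
in all regular states, whatever the cell size.}

It remains to check that regularity is needed. By (\ref{mult}) with $\mu=0$ and
the Schwarz inequality, the graph norm of $\widehat M_{x}$ controls
$\|D\psi\|$, $\langle\Sigma_{x}\rangle$ and $\langle V^{-2}\rangle$, and hence
the extrinsic curvature. Together with the approximation property, this shows
that the states regular at $x$ form exactly the domain of the closure of
$\widehat M_{x}$.

Let $\Lambda\leq0$, and suppose this closure were self-adjoint, with spectral
projections $E$. For an interval $I\subset[0,\infty)$ of length $1/k$,
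(\ref{identity}) gives
$\|V^{-1}E(I)\psi\|\leq\sqrt{72}\,k^{-1}\|E(I)\psi\|$. Dividing a unit interval
$J\subset[0,\infty)$ into $k$ such pieces, we find
$\|V^{-1}E(J)\psi\|\leq\sqrt{72/k}\,\|\psi\|$ for all $k$. Then $E(J)=0$, and so
$\widehat M_{x}\leq0$. This is false, because its expectation in $e^{ibV}f$,
with $0\neq f\in C_{c}^{\infty}(Q)$, grows as $b^{2}$. Therefore \emph{for
$\Lambda\leq0$ no $\widehat M_{x}$ is essentially self-adjoint}, and the need
for boundary conditions found in isotropic models \cite{AK,Maeda} persists
without symmetry. For $\Lambda<0$ the closure has closed range by (\ref{main}).
This range is not all of $\mathcal{H}$, since a surjective symmetric operator is
self-adjoint. The nonzero vectors orthogonal to it are normalizable solutions of
$\widehat M_{x}\psi=0$, and by (\ref{main}) they all have infinite mean square
extrinsic curvature. The regularity assumption thus cannot be dropped.

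Our statements concern the regularized theory with $\xi\leq2$, and the numerical
coefficient of $\ell_{x}^{-2}$ in (\ref{main}) depends on the choice
(\ref{scheme}). We have not imposed the super-momentum constraints, which the
lattice breaks. The space $\mathcal{H}$ is the one appropriate to the Gaussian
reference fluid, whose labels fix the spatial coordinates \cite{KT,GT}. The
bounds (\ref{main}) and (\ref{region}) survive any further selection among the
regular states, whereas the spectrum refers to the full space.

Within this setting the conclusion of \cite{MM} holds in a quantitative form,
although not for the reason proposed there. At $\Lambda=0$ the spectrum does
allow all the cell masses to approach zero together, but by (\ref{main}) this
requires the size of every cell to diverge. A quantum dust which resolves a
finite length and has finite mean square extrinsic curvature cannot be a test
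system.

\begin{thebibliography}{99}

\bibitem{DeWitt} B.~S. DeWitt, \emph{Phys. Rev.} \textbf{160}, 1113 (1967).

\bibitem{KT} K.~V. Kucha\v{r} and C.~G. Torre, \emph{Phys. Rev. D} \textbf{43},
419 (1991).

\bibitem{BK} J.~D. Brown and K.~V. Kucha\v{r}, \emph{Phys. Rev. D} \textbf{51},
5600 (1995).

\bibitem{HP} V. Husain and T. Paw{\l}owski, \emph{Phys. Rev. Lett.}
\textbf{108}, 141301 (2012).

\bibitem{MM} S. Mercuri and G. Montani, \emph{On the frame fixing in quantum
gravity}, arXiv preprint (January 2004).

\bibitem{AK} F. Amemiya and T. Koike, \emph{Phys. Rev. D} \textbf{80}, 103507
(2009).

\bibitem{Maeda} H. Maeda, \emph{Unitary evolution of the quantum universe with a
Brown--Kucha\v{r} dust}, arXiv:1502.06954.

\bibitem{BM} M.~V. Battisti and G. Montani, \emph{Cosmological implications of
an evolutionary quantum gravity}, arXiv:0801.4690.

\bibitem{KS} C. Kiefer and T. Schmitz, \emph{Phys. Rev. D} \textbf{99}, 126010
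(2019).

\bibitem{CS} L. Cafaro and F. Soltani, \emph{A loop quantization of the
marginally bound Lema\^{\i}tre--Tolman--Bondi dust model}, arXiv:2603.04995.

\bibitem{SW} H. Salecker and E.~P. Wigner, \emph{Phys. Rev.} \textbf{109}, 571
(1958).

\bibitem{MC} D. Mattei and E. Castro-Ruiz, \emph{Quantum limits of a space-time
reference frame}, arXiv:2512.11407.

\bibitem{Yokokura} Y. Yokokura, \emph{Constraint variance identity and the
matter-geometry fluctuation relation}, arXiv:2611.07015.

\bibitem{GDB} S. Gupta Choudhury, A. Dasgupta and N. Banerjee, \emph{The
Raychaudhuri equation for a quantized timelike geodesic congruence},
arXiv:2103.13203.

\bibitem{BPSS} S.-E. Bak, M. Parikh, S. Sarkar and F. Setti, \emph{Quantum
gravity fluctuations in the timelike Raychaudhuri equation}, arXiv:2212.14010.

\bibitem{Mogni} C.~J. Mogni, \emph{Comment on ``An algebraic quantization of
gravity from the null cone''}, arXiv:2611.40520.

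\bibitem{HW} H.~W. Hamber and R.~M. Williams, \emph{Discrete Wheeler--DeWitt
equation}, arXiv:1109.2530.

\bibitem{LS} T. Lang and S. Schander, \emph{Quantum geometrodynamics revived I,
II}, arXiv:2305.10097, arXiv:2305.09650.

\bibitem{Morawetz} C.~S. Morawetz, \emph{Proc. Roy. Soc. A} \textbf{306}, 291
(1968).

\bibitem{Mourre} E. Mourre, \emph{Commun. Math. Phys.} \textbf{78}, 391 (1981).

\bibitem{York} J.~W. York, \emph{Phys. Rev. Lett.} \textbf{28}, 1082 (1972).

\bibitem{Ray} A. Raychaudhuri, \emph{Phys. Rev.} \textbf{98}, 1123 (1955).

\bibitem{Friedrichs} K.~O. Friedrichs, \emph{Trans. Amer. Math. Soc.}
\textbf{55}, 132 (1944).

\bibitem{MF} V.~P. Maslov and M.~V. Fedoriuk, \emph{Semi-Classical Approximation
in Quantum Mechanics} (Reidel, Dordrecht, 1981).

\bibitem{Duis} J.~J. Duistermaat, \emph{Commun. Pure Appl. Math.} \textbf{27},
207 (1974).

\bibitem{SS} D.~S. Salopek and J.~M. Stewart, \emph{Class. Quantum Grav.}
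\textbf{9}, 1943 (1992).

\bibitem{GT} K. Giesel and T. Thiemann, \emph{Scalar material reference systems
and loop quantum gravity}, arXiv:1206.3807.

\end{thebibliography}

\end{document}
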